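# Infinite genus KdV soliton gases and their long-time asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of a Korteweg–de Vries soliton gas whose spectrum is an arbitrary homogeneous set, for example a Cantor set of positive length. The spectral density need not be continuous, and the spectral measure may have a singular part. Along each ray on which a Szegő condition holds, the gas approaches an almost periodic wave, in general with infinitely many phases, and all the phases are computed. The asymptotic regions form a homeomorphic copy of the spectral half-line. For a Cantor spectrum, the unmodulated sectors are dense and the modulated velocities form a Cantor set of positive measure. For $N$ bands we obtain the $2N+1$ regions conjectured by Wang, Zhu and Zhu, with lower bounds for their widths.

**AMS subject classifications:** 35Q53, 35Q15, 37K40, 31A15.

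## 1 Introduction

The Korteweg–de Vries (KdV) equation
$$u_t-6uu_x+u_{xxx}=0\tag{1.1}$$
is an isospectral flow of $-\partial_x^2+u$, and each eigenvalue $-\eta^2$ carries a soliton of velocity $4\eta^2$. A soliton gas appears when the eigenvalues fill a continuum. Its kinetic theory is due to Zakharov [1] and El [2]. Deterministic gases were constructed by Dyachenko, Zakharov and Zakharov [3]; see Rybkin [4] for general spectral measures.

Girotti, Grava, Jenkins and McLaughlin [5] found the long-time asymptotics for one band, and Zhang and Yan [6] allowed power singularities and jumps in the density. Wang, Zhu and Zhu [7] treated two bands with an analytic density and found five regions. They conjectured $2N+1$ regions for $N$ bands, the main obstacle being the ordering of the critical velocities. Gases of arbitrary finite genus have since been analyzed for the modified KdV equation [8] and the defocusing nonlinear Schrödinger equation [9]. Ballew, Bilman and Trogdon [10] compute multi-band gases of the opposite orientation and verify the ordering numerically in each example. All these asymptotic results concern finitely many bands and rest on steepest descent. To our knowledge, none is available for infinitely many bands.

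In this paper $\Sigma\subset(0,\infty)$ is a compact set that is *homogeneous* in Carleson's sense: for some $\kappa>0$,
$$|\Sigma\cap(s-\delta,s+\delta)|\ge\kappa\delta,\qquad s\in\Sigma,\quad 0<\delta\le1.$$
Finite unions of intervals are homogeneous, and so are the standard Cantor sets of positive length [11]. Put $\eta_-=\min\Sigma$, $\eta_+=\max\Sigma$ and $\eta_*=\eta_++1$. The *gaps* $(a_j,b_j)$ are the bounded components of $(0,\infty)\setminus\Sigma$, including $(a_0,b_0)=(0,\eta_-)$.

Let
$$d\sigma=\frac{r(s)}{2\pi}\,ds+d\sigma_{\rm sing}$$
be a finite positive measure on $\Sigma$ with no atom at any $b_j$. With $\theta(\lambda)=x\lambda-4t\lambda^3$, define the gas by
$$Y_2(\lambda)=Y_1(-\lambda)=1+\int\frac{e^{2\theta(s)}Y_1(s)}{\lambda-s}\,d\sigma(s),\qquad u=2\partial_x\lim_{\lambda\to\infty}\lambda(Y_1-1).\tag{1.2}$$
For two bands, analytic $r$ and $\sigma_{\rm sing}=0$, this is the Riemann–Hilbert problem for $Y$ in [7, Section 2].

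### 1.1 Statement of the main results

For $\beta>0$ let $E=\overline{\Sigma\cap(0,\beta)}$. If $E\neq\emptyset$, we call it a *truncation* and write $\alpha=\max E$. Let $\mathbb H=\{\operatorname{Re}\lambda>0\}$, and let $\omega(\cdot,\lambda)$ be the harmonic measure of $\Omega=\mathbb H\setminus E$. Put $\mathcal H[f](\lambda)=\int_Ef\,d\omega(\cdot,\lambda)$ and
$$P_E=\operatorname{Re}\lambda-\mathcal H[s],\qquad Q_E=\operatorname{Re}\lambda^3-\mathcal H[s^3],\qquad V(\beta)=\lim_{\lambda\downarrow\beta}\frac{Q_E(\lambda)}{P_E(\lambda)}.$$
In particular, $V(\beta)=\beta^2$ for $\beta\le\eta_-$.

**Theorem 1.1.** *The limit exists, $V$ is an increasing homeomorphism of $(0,\infty)$, and*
$$V(\beta')-V(\beta)\ge\beta'^2-\beta^2\qquad(\beta'>\beta).\tag{1.3}$$

To the ray $\xi=x/4t$ we attach $\beta=V^{-1}(\xi)$ and the corresponding set $E(\xi)$, with $E(\infty)=\Sigma$. This set is constant on each *unmodulated sector* $[V(a_j),V(b_j)]$, $j\ne0$, and on $[V(\eta_+),\infty]$. The *modulated velocities* form the set $V(\Sigma)$, whose measure is at least $\int_\Sigma2s\,ds$ by (1.3). We call the numbers $V(b_j)$ *birth velocities*.

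The leading term uses the Abel map of Sodin and Yuditskii [12, 13]. In what follows, $j$ and $k$ run over the gaps lying below $\alpha$. A *divisor* $\mathcal D$ consists of points $\lambda_j\in[a_j,b_j]$ and signs $\varepsilon_j=\pm1$, the two signs being identified at the endpoints. Divisors form a compact product of circles. With $\omega_k(\lambda)=\omega(E\cap[b_k,\infty),\lambda)$, set
$$\mathcal A_k(\mathcal D)=\frac12\sum_j\varepsilon_j\big(\omega_k(\lambda_j)-\omega_k(b_j)\big)\pmod1.$$
Lemma 4.1 shows that $\mathcal A$ is a homeomorphism onto $\prod_k\mathbb R/\mathbb Z$. Hence
$$\mathcal U_E(\chi)=-\alpha^2-\sum_j\big(a_j^2+b_j^2-2\lambda_j^2\big),\qquad \mathcal D=\mathcal A^{-1}(\chi),\tag{1.4}$$
is a continuous function on this torus.

Let $\gamma_k\subset\Omega$ be a simple loop, symmetric about $\mathbb R$, that crosses $\mathbb R$ once in $(a_k,b_k)$ and once in $(\alpha,\infty)$. With the outer normal, put $\Pi_k[U]=-\frac1{2\pi}\oint_{\gamma_k}\partial_nU\,|d\lambda|$. Let $\rho_E$ be the equilibrium measure of $E$. Under the *Szegő condition on $E$*,
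$$\int_E\log r\,d\rho_E>-\infty,\tag{1.5}$$
define
$$\chi_k(x,t)=\Pi_k\Big[\mathcal H\big[xs-4ts^3+\tfrac12\log r(s)\big]\Big],\qquad u_{\rm as}(x,t)=\mathcal U_E\big(\chi(x,t)\big),\tag{1.6}$$
where $E=E(x/4t)$. For fixed $E$ the phases are affine in $(x,t)$, so the wave (1.6) is almost periodic.

**Theorem 1.2.** *Fix $t\ge0$. Then $u=O(e^{2\eta_-x})$ as $x\to-\infty$. If (1.5) holds on $\Sigma$, then $u=\mathcal U_\Sigma(\chi(x,t))+o(1)$ as $x\to+\infty$.*

**Theorem 1.3.** *Let $t\to+\infty$.*

1. *Uniformly for $\xi\le\eta_-^2$ we have $u\to0$. The decay is exponential for fixed $\xi<\eta_-^2$.*
2. *If $\xi>\eta_-^2$ and (1.5) holds on $E(\xi)$, then along the ray $x=4\xi t$*
$$u(x,t)=u_{\rm as}(x,t)+o(1).\tag{1.7}$$
3. *If (1.5) holds on $\Sigma$, then (1.7) holds for almost every $\xi>\eta_-^2$, and uniformly in each closed unmodulated sector.*
4. *If $r^{-\delta}\in L^1(\Sigma)$ for some $\delta>0$, then (1.7) holds on every ray $\xi>\eta_-^2$. More generally, it holds whenever $x/4t\to\xi\in(\eta_-^2,\infty]$, provided that $x/4t\le\xi$ if $\xi$ is a birth velocity.*

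### 1.2 Some remarks on Theorems 1.1–1.3

For a Cantor set with $r\equiv1$, part 4 covers every ray. The moving edge $\alpha$ is then typically a limit of gaps, so the usual Airy and Bessel parametrices are unavailable. We construct no parametrix. Instead we prove upper bounds for both components of $Y$, and the identity for $Y_1Y_2$ forces both bounds to be equalities.

The price of this generality is that (1.7) has no rate, whereas [7] obtains $O(1/t)$ for two bands and analytic $r$. We also do not describe the thin layers immediately to the right of the birth rays, where soliton trains are expected.

Theorem 1.2 is a continuous counterpart of the theorem of Peherstorfer and Yuditskii [11] on orthogonal polynomials with a fixed weight on a homogeneous set. Theorem 1.3 corresponds to a varying weight with a moving edge. For varying weights on an interval see Totik [14] and Denisov and Yattselev [15].

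Several ingredients are borrowed. The variational problem of Section 3 is of Lax–Levermore type [16], and discretizing a measure by its quantiles is standard [14]. Lemma 5.3 is in the spirit of Máté, Nevai and Totik [17]. Lemmas 4.1 and A.1 extend results of [13, 18, 19] to truncations, which need not be homogeneous. The uniqueness argument in Lemma 4.1 resembles a construction of Yuditskii [20].

## 2 Construction of the soliton gas potential

Put $\psi=e^\theta Y_1$, $\phi=e^{-\theta}Y_2$ and $d\nu=\psi^2d\sigma$.

**Lemma 2.1.** *Problem (1.2) has a unique solution, and $u$ solves (1.1). Moreover,*
$$R:=Y_1Y_2=1+\int\frac{2s\,d\nu(s)}{\lambda^2-s^2},\qquad u=-4\int s\,d\nu,\tag{2.1}$$
$$\int\frac{2\,d\nu}{s}\le1,\qquad \int d\nu\le\int e^{2\theta}d\sigma,\tag{2.2}$$
*and $|Y_1|^2=|Y_2|^2=R\le1$ on $i\mathbb R$.*

*Proof.* The equation is $(I+\mathcal K)\psi=e^\theta$ in $L^2(\sigma)$, where $\mathcal K$ has kernel $e^{\theta(s)+\theta(s')}/(s+s')$. Since $\mathcal K\ge0$, there is a unique solution. It is real, and $\|\psi\|\le\|e^\theta\|$.

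Let $\Lambda$ be multiplication by $s$. Then $\partial_x\mathcal K=\Lambda\mathcal K+\mathcal K\Lambda=e^\theta\otimes e^\theta$, so
$$u=-2\partial_x\langle e^\theta,\psi\rangle=-2\partial_x^2\log\det(I+\mathcal K)=-4\langle\Lambda\psi,\psi\rangle.$$
For finitely supported $\sigma$ this is the multi-soliton formula. The Fredholm series and its derivatives converge under weak approximation of $\sigma$, so $u$ solves (1.1).

The two sides of the first identity in (2.1) differ by an entire function vanishing at infinity, hence they agree. Finally, $R(0)=Y_1(0)^2\ge0$, and $Y_2=\overline{Y_1}$ on $i\mathbb R$. ∎

## 3 The $g$-function and the asymptotic regions

Let $G(\lambda,s)=\log|(\lambda+s)/(\lambda-s)|$ and $G\mu=\int G(\cdot,s)\,d\mu(s)$. Truncations are regular by Lemma A.1. The function $P_E$ is nonnegative and subharmonic in $\mathbb H$, so $P_E=\operatorname{Re}\lambda-G\tau_E$ for a positive measure $\tau_E$ on $E$. The maximum principle gives $P_E(\lambda)\ge\sqrt{\lambda^2-\alpha^2}$ for $\lambda>\alpha$.

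**Lemma 3.1.** *For each $\xi>0$ there are $\beta>0$ and a positive measure $\mu_\xi$ with support $E=\overline{\Sigma\cap(0,\beta)}$ such that*
$$h_\xi:=\operatorname{Re}(\xi\lambda-\lambda^3)-G\mu_\xi=\xi P_E-Q_E$$
*satisfies $h_\xi\ge0$ on $(0,\beta]$, $h_\xi<0$ on $(\beta,\infty)$, and $h_\xi\le0$ on $\Sigma$. Moreover, $\xi=V(\beta)$.*

*Proof.* For $\xi\le\eta_-^2$ take $\mu_\xi=0$ and $\beta=\sqrt\xi$. Otherwise, minimize $\int G\mu\,d\mu-2\int(\xi s-s^3)\,d\mu$ over positive measures on $\Sigma$. A minimizer exists because $G\ge c>0$ on $\Sigma\times\Sigma$, and it is nonzero.

The variational conditions give $h_\xi\le0$ quasi-everywhere on $\Sigma$ and $h_\xi\ge0$ on $E:=\operatorname{supp}\mu_\xi$; see [21]. Since $\Sigma$ is non-thin at each of its points, the first inequality holds everywhere on $\Sigma$. Thus $h_\xi=0$ on $E$, and $h_\xi$ is continuous by the continuity principle.

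For $\lambda>0$ put $z=\lambda^2$ and $F(z)=h_\xi(\lambda)/\lambda$. We have
$$\frac{G(\lambda,s)}\lambda=\sum_{l\ge0}\frac{2z^l}{(2l+1)s^{2l+1}}\quad(\lambda<s),\qquad \frac{G(\lambda,s)}\lambda=\sum_{l\ge0}\frac{2s^{2l+1}}{(2l+1)z^{l+1}}\quad(\lambda>s).$$
Hence $F$ is strictly concave in $z$ on each component of $(0,\infty)\setminus E$, and it decreases on the first component. So $h_\xi>0$ on every bounded component, and none of these meets $\Sigma$.

Let $\alpha=\max E$. On $(\alpha^2,\infty)$ the concave function $F$ starts at $0$ and tends to $-\infty$. There is therefore $\beta\ge\alpha$ with $h_\xi>0$ on $(\alpha,\beta)$ and $h_\xi<0$ on $(\beta,\infty)$. Since $\mu_\xi$ has no atoms, $E=\overline{\Sigma\cap(0,\beta)}$. Also $G\mu_\xi=\mathcal H[\xi s-s^3]$, which gives $h_\xi=\xi P_E-Q_E$.

Finally, concavity gives $h_\xi(\lambda)=O(\lambda-\beta)$ as $\lambda\downarrow\beta$, while $P_E\ge\sqrt{\lambda^2-\beta^2}$. Hence $Q_E/P_E\to\xi$. ∎

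**Lemma 3.2.** *For $\lambda>\beta$ we have $h_\xi(\lambda)\le-(\lambda^2-\beta^2)P_E(\lambda)$.*

*Proof.* Equality holds if $E=\emptyset$. Otherwise set
$$\mathsf p(\lambda)=\lambda-\int\log\frac{\lambda+s}{\lambda-s}\,d\tau_E(s),\qquad \Psi=h_\xi+\operatorname{Re}\big[(\lambda^2-\beta^2)\mathsf p\big].$$
The function $\Psi$ is continuous, symmetric about $\mathbb R$, zero on $E\cup i\mathbb R$, and harmonic in $\mathbb H\setminus(0,\alpha]$. Near the gap $(a_j,b_j)$ it equals a harmonic function minus $\pi\tau_E([b_j,\infty))\,|\operatorname{Im}\lambda^2|$. So it is superharmonic in $\Omega$. At infinity, $\Psi=(c_0+o(1))\operatorname{Re}\lambda$ for a constant $c_0$.

Suppose that $\Psi(\lambda'')>0$ for some $\lambda''>\beta$. Choose $c>0$, $c\ne c_0$, so that $\Psi_c=\Psi-cP_E$ is positive at $\lambda''$. Since $h_\xi<0$ beyond $\beta$, we have $\Psi_c(\lambda')<0$ for some $\lambda'\in(\beta,\lambda'')$.

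By the minimum principle, the component of $\{\Psi_c<0\}$ containing $\lambda'$ is unbounded. Thus $c>c_0$, and the component of $\{\Psi_c>0\}$ containing $\lambda''$ is bounded. By the maximum principle, the latter meets $(0,\alpha)$. By symmetry we obtain two disjoint paths in the closed upper half-plane, one from $\lambda'$ to infinity and one from $\lambda''$ to $(0,\alpha)$. This is impossible. ∎

*Proof of Theorem 1.1.* Let $\xi'>\xi$, and let primes refer to $\xi'$. The difference $h_{\xi'}-h_\xi$ is superharmonic off $E'$ and nonnegative on $E'$. It is also subharmonic off $E$ and nonpositive on $E$. Therefore
$$(\xi'-\xi)P_{E'}\le h_{\xi'}-h_\xi\le(\xi'-\xi)P_E.\tag{3.1}$$
At $\lambda=\beta$ this gives $\beta'\ge\beta$, and $\beta'\neq\beta$ because $\xi=V(\beta)$. At $\lambda=\beta'$, Lemma 3.2 gives
$$(\beta'^2-\beta^2)P_E(\beta')\le-h_\xi(\beta')\le(\xi'-\xi)P_E(\beta').$$
Thus $\beta(\xi)$ is strictly increasing and continuous, and (1.3) holds. By (3.1), $h_{\xi'}(\lambda)\to+\infty$ as $\xi'\to\infty$ for each $\lambda>\eta_+$. Hence $\beta(\xi)$ maps onto $(0,\infty)$. ∎

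Write $\Gamma_E$ for the Green function of $\overline{\mathbb C}\setminus E$ with pole at infinity.

**Lemma 3.3.** *If (1.5) holds on $\Sigma$, then it holds on $E(\xi)$ for almost every $\xi>\eta_-^2$.*

*Proof.* We use de la Vallée Poussin's theorem [21, Theorem IV.4.5]: if $U\ge U'$ are continuous subharmonic functions, then $\Delta U\ge\Delta U'$ as measures on $\{U=U'\}$.

The maximum principle gives $h_\xi\le C\Gamma_\Sigma$ near $\Sigma$ and $\Gamma_E\le CP_E$ near $E$. Together with (3.1), this yields
$$\mu_\xi\le C\rho_\Sigma,\qquad \rho_E\le C\tau_E,\qquad \mu_\xi-\mu_{\xi-\delta}\ge\delta\,\tau_{E(\xi)}\big|_{E(\xi-\delta)}.$$
By Lemma A.2(b), $\log^+r\in L^1(\rho_\Sigma)$. So $I(\xi)=\int|\log r|\,d\mu_\xi$ is finite and nondecreasing. As $\delta\downarrow0$, the sets $E(\xi-\delta)$ exhaust $E(\xi)$ up to one point. Hence $\int|\log r|\,d\tau_{E(\xi)}\le I'(\xi)$ wherever $I$ is differentiable. ∎

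## 4 The solution of the model problem

The map $z=\lambda^2$ takes $\Omega$ onto $\mathbb C\setminus((-\infty,0]\cup E^2)$, where $E^2=\{s^2:s\in E\}$. By Lemma A.1, this is a regular Denjoy domain of Widom type. Let $G_E$ be the Green function of $\Omega$, with $G_E(\cdot,p)=0$ for $p\in\partial\Omega$. Let $\mathcal P[f]$ be the integral of $f$ against harmonic measure over $E\cup i\mathbb R$. The subscript $+$ denotes boundary values from above.

We use two published facts.

**(F1)** [13, Theorem D]; see also [22]. In a regular Denjoy domain of Widom type, a nonconstant analytic function with $\operatorname{Im}F(z)/\operatorname{Im}z\ge0$ is of Smirnov class and has no singular inner factor.

**(F2)** [13, 19]; see also [20]. If $S\subset\mathbb R$ is compact and homogeneous, then a Smirnov class function in $\overline{\mathbb C}\setminus S$ that vanishes at infinity and has Lebesgue integrable boundary values is the Cauchy integral of its jump.

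We also use Smirnov's inequality. If $F$ maps the upper half-plane into a half-plane bounded by a line through $0$, then the Poisson integral of $|F_+|^{\pm1/2}$ is at most $\sqrt2\,|F|^{\pm1/2}$.

For a divisor $\mathcal D$, let $K$ equal $\frac12$ on $E^2$, $1$ on each $(\lambda_j^2,b_j^2)$, and $0$ elsewhere. Define
$$R_{\mathcal D}(\lambda)=\exp\int\frac{K(\zeta)\,d\zeta}{\lambda^2-\zeta}.\tag{4.1}$$
This function is purely imaginary a.e. on $E$, hence integrable there, and $0\le R_{\mathcal D}\le1$ on $i\mathbb R$. The right side of (1.4) equals $-2\int K$. By (F1),
$$U^\pm_{\mathcal D}:=\frac12\log|R_{\mathcal D}|\mp\frac12\sum_j\varepsilon_jG_E(\cdot,\lambda_j)=\frac12\mathcal P[\log|R_{\mathcal D}|]-\sum_{\varepsilon_j=\pm1}G_E(\cdot,\lambda_j).\tag{4.2}$$
The functions $e^{U^\pm_{\mathcal D}}$ are the moduli of the two components of the model solution.

Let $\gamma_k$ cross its gap at $c\ne\lambda_k$. The argument principle gives $\Pi_k[\log|R_{\mathcal D}|]=1_{\lambda_k<c}$. Also $\Pi_k[G_E(\cdot,\lambda_j)]=1_{\lambda_j>c}-\omega_k(\lambda_j)$. Consequently $\Pi_k[U^+_{\mathcal D}]$ differs from the sum defining $\mathcal A_k$ by the integer $\frac12(1+\varepsilon_k)1_{\lambda_k<c}$, and
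$$\Pi_k[U^\pm_{\mathcal D}]\equiv\pm\mathcal A_k(\mathcal D)\pmod1.\tag{4.3}$$

**Lemma 4.1.** *(a) Let $E_n,E$ be truncations with $\alpha_n\to\alpha$. Suppose that divisors $\mathcal D_n$ of $E_n$ converge to $\mathcal D$ in each gap of $E$. Then $\mathcal A_k(\mathcal D_n)\to\mathcal A_k(\mathcal D)$, and the right sides of (1.4) converge.*

*(b) For each truncation, $\mathcal A$ is a homeomorphism.*

*Proof.* (a) Apply the maximum principle to $1-\omega_k$ inside $\gamma_k$ and to $\omega_k$ outside it. For $j\neq k$ this gives
$$|\omega_k(\lambda_j)-\omega_k(b_j)|\le C_k\Gamma_E(\lambda_j)\le C_k\int_{a_j}^{b_j}|\Gamma_E'|,$$
and the same bound holds uniformly for $E_n$. By Lemma A.1(b), the tails of the series are uniformly small. Each term converges by Lemma A.2(a). The claim about (1.4) follows because the gap lengths are summable.

(b) Continuity follows from (a). As the $j$-th point runs once around its circle, $\mathcal A_k$ makes $\pm\delta_{jk}$ turns. Thus every finite-dimensional section of $\mathcal A$ has degree $\pm1$, and compactness gives surjectivity.

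Suppose that $\mathcal A(\mathcal D)=\mathcal A(\mathcal D')$, and write $R,R'$ for the two functions (4.1). The loops $\gamma_k$ generate the homology of $\Omega$. By (4.3), there are analytic functions $T,T'$ in $\Omega$, real on $\Omega\cap\mathbb R$, with
$$\log|T|=U^+_{\mathcal D}+U^-_{\mathcal D'},\qquad \log|T'|=U^-_{\mathcal D}+U^+_{\mathcal D'},\qquad TT'=RR'.$$
By (4.2), both are of Smirnov class, are bounded near $i\mathbb R\cup\{\infty\}$, and have modulus $|RR'|^{1/2}$ a.e. on the boundary. The product $RR'$ is negative on $E$ and positive on $i\mathbb R$. Hence $T'=-\overline T$ on $E$ and $T'=\overline T$ on $i\mathbb R$.

It follows that $X=(T-T')/\lambda$, viewed as a function of $z$, has real boundary values. By reflection it is analytic in $\overline{\mathbb C}\setminus E^2$, the singularity $O(|z|^{-1/2})$ at $0$ being removable. Moreover, $X(\infty)=0$ and $X_+=X_-\in L^1(E^2)$.

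We have $\log^+|X|\le C+\mathcal H[\log^+|RR'|]$. Harmonic measures of domains that agree near $E^2$ are comparable on $E^2$. So $\log^+|X|$ has a quasi-bounded harmonic majorant in $\overline{\mathbb C}\setminus E^2$. Therefore $X$ is of Smirnov class in the subdomain $\overline{\mathbb C}\setminus S^2$, where $S=E\cup[\alpha,\eta_*]$ is homogeneous.

By the first expression in (4.2) and Lemma A.1(c), $|X|\le C(z-\alpha^2)^{-M}$ on $(\alpha^2,\eta_*^2]$ for some integer $M$. Apply (F2) to $(z-\alpha^2)^MX$ minus its polynomial part at infinity. This shows that $X$ is rational, with $\alpha^2$ as its only possible pole. Since $X\in L^1(E^2)$, Lemma A.1(a) excludes the pole, and $X=0$.

Thus $RR'=T^2\ge0$ in every gap, which forces $\lambda_j=\lambda_j'$. The equality $|T|=|T'|$ then identifies the signs at interior points. ∎

## 5 Evolution of the soliton gas potential

Consider a sequence with $t_n\ge0$, $x_n\to+\infty$ and $\xi_n=x_n/4t_n\to\xi\in(\eta_-^2,\infty]$. Put $E_n=E(\xi_n)$ and $E=E(\xi)$. We call the sequence *admissible* if one of the following holds:

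- **(A)** $E_n=E$ for all $n$, and (1.5) holds on $E$;
- **(B)** $\alpha_n\to\alpha$, and $r^{-\delta}\in L^1(\Sigma)$ for some $\delta>0$.

**Proposition 5.1.** *Along an admissible sequence, $u-u_{\rm as}\to0$.*

It suffices to prove this along a further subsequence of any subsequence, so we pass to subsequences freely. Constants are independent of $n$. The index $n$ on $x$, $t$, $\theta$ and $Y$ is suppressed. By (2.2), we may assume that $\nu_n\to\nu$ weakly and that $\psi_n\rightharpoonup\psi_\infty$ in $L^2(\sigma)$. Let $R$ be the function (2.1) associated with the limit $\nu$.

We call a sequence of functions $f_n$ on $E_n$ *tame* if $f_n^+\rho_{E_n}'$ is uniformly integrable with respect to Lebesgue measure. By Lemma A.2(b), the sequences $|\log r|$ and $\log|\sqrt r\,\psi_n|$ are tame. Also $r>0$ a.e. on $E$, because $\rho_E'>0$ a.e. there.

### 5.1 A priori estimates

Let $m_n=4t\mu_{\xi_n}$. If $t=0$, let $m_n=x\tau_\Sigma$ and $\beta_n=\infty$. Put
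$$g_n=Gm_n=\mathcal H_n[\theta],\qquad H_n=\operatorname{Re}\theta-g_n.$$
Then $H_n=0$ on $E_n$ and $H_n\le0$ on $\Sigma$. By (3.1), $H_n(s)\to-\infty$ for each $s>\beta$. Since $\sigma$ has no atom at any $b_j$, this holds for $\sigma$-almost every $s>\alpha$.

The maximum principle gives
$$\log|Y_1|+g_n\le\mathcal H_n[\log^+|\psi_n|]\le C\quad\text{locally uniformly in }\Omega,\tag{5.1}$$
where the last bound follows from tameness and Lemma A.2(a). Hence $\psi_n^2\le C_\delta e^{2H_n}$ on $\Sigma\cap[\alpha+\delta,\infty)$. By dominated convergence, $\nu$ is supported on $E$.

Next we discretize $m_n$. Let $N(s)=m_n((s,\infty))$ and $\widetilde N=\lfloor N+\frac12\rfloor$. The jump points $s_l$ of $\widetilde N$ lie in $E_n$. Put
$$B_n=\prod_l\frac{\lambda-s_l}{\lambda+s_l},\qquad W_n=\exp\int_{-\alpha_n}^{\alpha_n}\frac{(N-\widetilde N)(|s|)}{\lambda-s}\,ds.$$
Integration by parts gives $|B_n|e^{g_n}=|W_n|$. Since $|N-\widetilde N|\le\frac12$, we have $\operatorname{Re}W_n>0$ in the upper half-plane. Therefore $|W_{n,+}|^{\pm1/2}$ is bounded in $L^1(\Sigma)$. Moreover, for real $p$ and $s$,
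$$|W_n(p+iq)|^{\pm1}\le\frac C{|q|}\quad(0<|q|\le1),\qquad |W_n(s)|^2\le\frac{s+\alpha_n}{s-\alpha_n}\quad(s>\alpha_n).\tag{5.2}$$

Write $\mathcal C[m](\lambda)=\int(\lambda-s)^{-1}dm(s)$. By (1.2), the function $e_n=\phi_n-\mathcal C[\psi_n\sigma]$ is entire. Let $\hat\beta_n=\min(\beta_n,\eta_*)$, with limit $\hat\beta$.

**Lemma 5.2.** *There is $M\ge2$ such that $|e_n(s)|\le C(\alpha_n-s)^{-M}$ on $E_n$. Moreover, $\psi_\infty=0$ $\sigma$-a.e. on $(0,\hat\beta)$. With $\sigma^\circ=\sigma|_{(0,\hat\beta)}$,*
$$\phi_n-\mathcal C[\psi_n\sigma^\circ]\to0\tag{5.3}$$
*locally uniformly in a complex neighborhood of $[\eta_-,\hat\beta)$.*

*Proof.* Homogeneity and Beurling's estimate on dyadic scales give $\Gamma_\Sigma\le C\operatorname{dist}(\cdot,\Sigma)^\vartheta$ for some $\vartheta>0$. By the maximum principle and $t\le Cx$, near $\Sigma$ we have
$$H_n\le xP_\Sigma-4tQ_\Sigma\le Cx\,\Gamma_\Sigma.$$
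For $s\in\Sigma$ and $q=x^{-1/\vartheta}$, we have $|B_n(s)|\le|B_n(s+iq)|$ and $\theta(s)\le\operatorname{Re}\theta(s+iq)$. Hence
$$|B_n(s)|e^{\theta(s)}\le|W_n(s+iq)|\,e^{H_n(s+iq)}\le Cx^{1/\vartheta}.$$

The function $B_nY_2-\mathcal C[B_ne^\theta\psi_n\sigma]$ is analytic and bounded in $\mathbb H$. On $i\mathbb R$, and hence in $\mathbb H$, it is $O(x^{1/\vartheta})$. Together with (5.2), this gives
$$|\phi_n(p+iq)|\le Cx^{1/\vartheta}q^{-2}e^{-H_n(p+iq)},\qquad p>0,\quad0<|q|\le1.\tag{5.4}$$

Now work in the rectangle $\eta_-/2\le p\le\hat\beta_n$, $|q|\le1$. There $H_n(p)\ge0$, and
$$\operatorname{Re}\theta(p+iq)=\theta(p)+12tpq^2,\qquad G(p,s)-G(p+iq,s)\ge cq^2\quad(s\in\Sigma).$$
Also
$$\int s\,dm_n=\int g_n\,d\tau_\Sigma\ge\int\theta\,d\tau_\Sigma\ge cx-Ct,$$
so $t+m_n(\Sigma)\ge cx$. Therefore $H_n(p+iq)\ge cxq^2$.

By (5.4), $\phi_n\to0$ at the nonreal points of the rectangle, and $|\phi_n|\le C|q|^{-M}$ for a fixed integer $M\ge2$. The latter bound also holds for $e_n$. The maximum principle on the rectangle then shows that
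$$(\lambda-\eta_-/2)^M(\lambda-\hat\beta_n)^Me_n(\lambda)$$
is uniformly bounded. This proves the first claim, and shows that we may assume $e_n\to e$ inside the limiting rectangle.

Since $\phi_n\to0$ off the real axis, $\mathcal C[\psi_\infty\sigma]=-e$ there. So this Cauchy transform continues analytically across $(\eta_-/2,\hat\beta)$, and $\psi_\infty$ vanishes on that interval. The left side of (5.3) therefore tends to $e+\mathcal C[\psi_\infty\sigma]=0$. ∎

### 5.2 The limit on the spectrum

**Lemma 5.3.** *There are points $\lambda_j\in[a_j,b_j]$ for which $R$ has the form (4.1). Moreover, $|\phi_{n,+}|^2/r\to|R_+|$ in Lebesgue measure on $E$.*

*Proof.* Put $v_n=1_E\sqrt r\,\psi_n$. By Lemma 5.2, $v_n\rightharpoonup0$ in $L^2(ds)$. Define
$$w_n(z)=\frac i{2\pi}\int_{E^2}\frac{v_n(\sqrt\zeta)\,d\zeta}{z-\zeta}.$$
These functions are bounded in the Hardy space $H^2$ of the upper half-plane and tend to $0$ pointwise there. Their boundary values satisfy $w_n+\overline{w_n}=v_n$.

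*Step 1.* We claim that
$$\phi_{n,+}+i\sqrt r\,w_n\to0\quad\text{in measure on }E.\tag{5.5}$$
By (5.3), we may replace $\phi_n$ by $\mathcal C[\psi_n\sigma^\circ]$. We use the weak $L^1$ bound for Cauchy transforms of measures.

Choose a compact null set carrying all but $\delta$ of $\sigma^\circ_{\rm sing}$. By weak convergence, its contribution tends to $0$ at every point off that set. The rest of $\psi_n\sigma^\circ_{\rm sing}$ has variation $O(\sqrt\delta)$. So the singular part contributes $o(1)$ in measure.

Next choose a smooth $f$ with $\|f-\sqrt r\|_{L^2(E)}<\delta$. The difference $\mathcal C[fv_n\,ds]-f\,\mathcal C[v_n\,ds]$ is given by a bounded kernel and tends to $0$ pointwise. Replacing $f$ by $\sqrt r$ costs $O(\delta)$ in weak $L^1(E)$. Finally, $w_n-\frac i{2\pi}\mathcal C[v_n\,ds]\to0$ uniformly on $E$. This proves (5.5).

*Step 2.* Set $\widehat R_n=R_n+iw_n^2$ for $\operatorname{Im}z>0$. The function $w_n^2\in H^1$ is the Cauchy integral of $2\operatorname{Re}w_n^2=v_n^2-2|w_n|^2$. By (2.1),
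$$\widehat R_n(z)=1+\int\frac{d\hat\nu_n(\zeta)}{z-\zeta}.$$
Here $\hat\nu_n$ is obtained from the measure representing $R_n$ by deleting its part $v_n^2\,d\zeta/2\pi$ and adding $|w_n|^2d\zeta/\pi$. Thus $\hat\nu_n$ is positive and has bounded mass. The exponential Herglotz representation gives
$$\widehat R_n=\exp\int\frac{K_n(\zeta)\,d\zeta}{z-\zeta},\qquad 0\le K_n\le1,\qquad\int K_n\le C.$$
Since $\widehat R_n\to R$, the functions $K_n$ converge weakly in $L^2$ to the corresponding function $K$ of $R$.

On $E$ we have $R_{n,+}=\psi_n\phi_{n,+}$, and $\psi_n=v_n/\sqrt r$ is bounded in measure. Hence (5.5) gives
$$\widehat R_{n,+}=-i(w_n+\overline{w_n})w_n+iw_n^2+o(1)=-i|w_n|^2+o(1)\tag{5.6}$$
in measure. The functions $\log|\widehat R_{n,+}|$ are Hilbert transforms of $K_n$, so they are bounded in $L^2$. It follows from (5.6) that $K_n=-\pi^{-1}\arg\widehat R_{n,+}\to\frac12$ in measure on $E^2$.

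*Step 3.* Split $K_n-K$ into three parts: on $E^2$, on the rest of a $\delta$-neighborhood of $E^2$, and outside that neighborhood. The first part tends to $0$ in $L^2$. The second has small $L^2$ norm when $\delta$ is small, uniformly in $n$. The Hilbert transform of the third tends to $0$ boundedly on $E^2$.

Thus $\log|\widehat R_{n,+}|\to\log|R_+|$ in $L^2(E^2)$. With (5.5) and (5.6), this proves the second assertion.

Finally, $\nu$ is supported on $E$. So $R$ is real and decreasing in each gap, and positive for $z<0$ and $z>\alpha^2$. Together with $K=\frac12$ on $E^2$, this gives (4.1). ∎

### 5.3 The phase

We first remove the jump of $Y_2$ beyond $\alpha_n$. Put
$$Z_n(\lambda)=\frac1{(\lambda-\alpha_n)^2}\int_{s>\alpha_n}\frac{(s-\alpha_n)^2B_ne^\theta\psi_n}{\lambda-s}\,d\sigma(s),\qquad \widetilde Y_2=Y_2-\frac{Z_n}{B_n}.$$
By (5.2) and dominated convergence,
$$\delta_n:=\int_{s>\alpha_n}(s-\alpha_n)|B_ne^\theta\psi_n|\,d\sigma\le C\Big(\int_{s>\alpha_n}(s-\alpha_n)e^{2H_n}d\sigma\Big)^{1/2}\to0.$$
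Thus $Z_n\to0$ off the real axis, and $|Z_n|\le\delta_n|\lambda-\alpha_n|^{-2}$ for $\operatorname{Re}\lambda\le\alpha_n$.

The function $(\lambda-\alpha_n)^2B_n\widetilde Y_2$ is the Cauchy transform of a real measure on $E_n$ plus a function analytic in $\overline{\mathbb H}$ and of polynomial growth. By (F1), it is of Smirnov class in $\Omega_n$. The factors $\lambda\pm s$ with $s\in E_n$ are outer, again by (F1). Hence $\widetilde Y_2$ is of Smirnov class in $\Omega_n$.

Define
$$U_n^+=\log|Y_1|+\mathcal H_n[\theta+\tfrac12\log r],\qquad U_n^-=\log|\widetilde Y_2|-\mathcal H_n[\theta+\tfrac12\log r].$$
Then $U_n^\pm\le\mathcal P_n[f_n^\pm]$, where $f_n^\pm$ denote their boundary values. On $E_n$ these are
$$f_n^+=\log|\sqrt r\,\psi_n|,\qquad f_n^-=\log\Big|\phi_{n,+}-\frac{Z_n}{B_ne^\theta}\Big|-\frac12\log r.$$

**Lemma 5.4.** *The functions $U_n^\pm$ are locally bounded above in $\Omega$, and*
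$$\limsup_nU_n^\pm\le\tfrac12\mathcal P[\log|R|].$$

*Proof.* On $i\mathbb R$, both $e^{f_n^+}$ and $e^{f_n^-}$ are at most $\sqrt{R_n}+o(1)$, uniformly. Fatou's lemma handles this part of the boundary.

On $E_n$ we have $|B_n|e^\theta=|W_{n,+}|$. By Lemma 5.2,
$$\sqrt r\,e^{f_n^-}\le|\mathcal C[\psi_n\sigma]_+|+C(\alpha_n-s)^{-M}\big(1+|W_{n,+}|^{-1}\big).$$
A small fixed power of the right side is bounded in $L^1(E_n)$, so $f_n^-$ is tame. Also $Z_n/W_{n,+}\to0$ in measure. By Lemma 5.3, $f_n^-\to\frac12\log|R_+|$ in measure on $E$. Lemma A.2(c) gives the assertion for $U_n^-$.

For $U_n^+$, write
$$f_n^+=\log|R_{n,+}|+\log\frac{\sqrt r}{|\phi_{n,+}|}.$$
The exponential representation of $R_n$ shows that the first term converges weakly in $L^2$ to $\log|R_+|$. Its absolute value is tame by Smirnov's inequality. The second term equals $f_n^+-\log|R_{n,+}|$, so it is tame. By Lemma 5.3, it converges in measure to $-\frac12\log|R_+|$. Apply Lemma A.2(d) to the first term and Lemma A.2(c) to the second.

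The local upper bounds follow from tameness and Lemma A.2(a). ∎

*Proof of Proposition 5.1.* Locally, $e^{U_n^\pm}$ are moduli of uniformly bounded analytic functions. We may assume that they converge locally uniformly to functions $e^{U^\pm}$ of the same kind. By (5.1) and (5.2), $Y_1Z_n/B_n\to0$ off the real axis. Therefore
$$U^++U^-=\log|R|.$$

Each interior point $\lambda_j$ is a simple zero of $R$, and so a zero of exactly one of $e^{U^\pm}$. Let $\varepsilon_j$ be the corresponding sign. This defines a divisor $\mathcal D$. Lemma 5.4 and the Riesz decomposition give
$$U^\pm\le\frac12\mathcal P[\log|R|]-\sum_{\varepsilon_j=\pm1}G_E(\cdot,\lambda_j)=U_{\mathcal D}^\pm.$$
The two left sides add up to $\log|R|$, and so do the two right sides. Hence $U^\pm=U^\pm_{\mathcal D}$.

Choose $\gamma_k$ to avoid $\lambda_k$. Since $Y_1$ is analytic in $\mathbb H$, we have $\Pi_k[U_n^+]\equiv\chi_k(x_n,t_n)\pmod1$. By (4.3),
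$$\chi_k(x_n,t_n)\to\mathcal A_k(\mathcal D)\pmod 1\qquad\text{for each gap of }E.$$

Let $\mathcal D_n$ be the divisor of $E_n$ that defines $u_{\rm as}(x_n,t_n)$. By Lemma 4.1, its only possible limit point is $\mathcal D$, and $u_{\rm as}(x_n,t_n)\to-2\int K$. On the other hand, (2.1) and (4.1) give
$$u(x_n,t_n)\to-4\int s\,d\nu=-2\int K.\qquad∎$$

### 5.4 Proof of Theorems 1.2 and 1.3

Lemma 2.1 gives $|u|\le4\eta_+\int e^{2\theta}d\sigma$. This proves the assertion for $x\to-\infty$. It also proves part 1 of Theorem 1.3, by dominated convergence and $\sigma(\{\eta_-\})=0$.

The remaining assertion of Theorem 1.2 and part 2 of Theorem 1.3 are case (A) of Proposition 5.1.

For part 3, use Lemma 3.3. It also gives (1.5) in each unmodulated sector, because $E(\xi)$ is constant on that interval of positive length. Every sequence in such a closed sector with $t_n\to\infty$ has a subsequence satisfying (A), and this gives the uniformity.

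Finally, $\alpha=\sup(\Sigma\cap(0,\beta))$ is left-continuous in $\beta$, and it is right-continuous except at the points $b_j$. By Theorem 1.1, the sequences in part 4 satisfy (B). ∎

## 6 The genus $N$ KdV soliton gas

Let $\Sigma=\bigcup_{g=1}^N[\eta_{2g-1},\eta_{2g}]$. For a truncation $E$, let $dp$ and $dq$ be the normalized quasi-momentum and quasi-energy differentials of [7, Section 5]. Their integrals over the gaps vanish, so
$$P_E=\operatorname{Re}\int_\alpha^\lambda dp,\qquad Q_E=3\operatorname{Re}\int_\alpha^\lambda dq.$$
For $\beta$ inside a band, l'Hôpital's rule turns $\xi=V(\beta)$ into the Whitham relation $\xi=3(dq/dp)(\beta)$. By continuity of $V$, the critical velocities of [7] are $\xi^{(j)}_{\rm crit}=V(\eta_{j+1})$ for $0\le j\le2N-1$. Theorems 1.1 and 1.3 now give the following.

**Corollary 6.1.** *For $1\le j\le2N-1$,*
$$\xi_{\rm crit}^{(j)}-\xi_{\rm crit}^{(j-1)}\ge\eta_{j+1}^2-\eta_j^2>0.$$
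*If $r^{-\delta}\in L^1(\Sigma)$ for some $\delta>0$, these velocities divide the half-plane $t>0$ into $2N+1$ asymptotic regions. The first is quiescent. For $g=1,\dots,N$ it is followed by a modulated and then an unmodulated $g$-phase wave, given by (1.4) and (1.6).*

This proves the conjecture in [7, Section 5].

## Appendix: harmonic measure of truncations

Let $E_n,E$ be truncations with $\alpha_n\to\alpha$; constant sequences are allowed. Write $\rho_n=\rho_{E_n}$, $\Gamma_n=\Gamma_{E_n}$ and $J=[0,\eta_*]$.

**Lemma A.1.**

*(a) For every $s_0\in E$ we have $\int_E|s-s_0|^{-1}ds=\infty$. In particular, $E$ is regular.*

*(b) The measures $\rho_n$ are absolutely continuous. The sequences $\rho_n'\log^+\rho_n'$ and $1_{J\setminus E_n}\Gamma_n'$ are uniformly integrable on $J$.*

*(c) For $\alpha<p<\alpha+\frac12$,*
$$\sum_j\max_{[a_j,b_j]}G_E(\cdot,p)\le C\log\frac C{p-\alpha}.$$

*Proof.* (a) For $s_0<\alpha$, use homogeneity at small scales. For $s_0=\alpha$, take $s_l\in E$ with $s_l\uparrow\alpha$. The interval $(2s_l-\alpha,\alpha)$ contributes at least $\kappa/2$ to the integral, so the integral diverges. Regularity follows from Wiener's criterion [23, Section 5.4].

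We next prove a maximal inequality. The set $S=E\cup[\alpha,\eta_*]=\Sigma\cup[\alpha,\eta_*]$ is homogeneous, with a constant independent of $\alpha$. Let $f=\mathcal C[m]$ for a nonzero positive measure $m$ on $E$, and let $\mathcal M$ be the Hardy–Littlewood maximal operator.

Take $p\in J$ and $y>0$ with $\operatorname{dist}(p,S)\le y\le\eta_*$, and put $I=(p-2y,p+2y)$. Then $|I\cap S|\ge cy$. The Cauchy–Schwarz and Smirnov inequalities give
$$c^2y^2\le\int_{I\cap S}|f_+|^{1/2}\int_I|f_+|^{-1/2}\le Cy\,|f(p+iy)|^{-1/2}\int_{I\cap S}|f_+|^{1/2}.$$
Now $m([p-y,p+y])\le2y|f(p+iy)|$. Also $|f(p)|\le3|f(p+iy)|$ when $y=\operatorname{dist}(p,S)>0$. Therefore
$$\mathcal Mm+1_{J\setminus S}|f|\le C\big[\mathcal M(1_S|f_+|^{1/2})\big]^2\quad\text{on }J.\tag{A.1}$$

(b) Take $m=\rho_n$. Since $\Gamma_n=0$ on $E_n$, we have $\operatorname{Re}f_{n,+}=0$ a.e. there. To see this, use Egorov's theorem to pass to a subset where the nontangential convergence is uniform, and integrate $f_n$ between nearby points of that subset. On $(\alpha_n,\eta_*]$ we have $f_n=\Gamma_n'>0$. So $\|f_{n,+}\|_{L^1(S_n)}\le\pi+\Gamma_n(\eta_*)$.

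By (A.1) and the $L^2$ boundedness of $\mathcal M$, we get $\mathcal M\rho_n\in L^1(J)$. Stein's reverse inequality [24],
$$m(\{\mathcal Mm>y\})\le Cy\,|\{\mathcal Mm>cy\}|,\tag{A.2}$$
shows that $\rho_n$ is absolutely continuous.

For nested truncations $E'\subset E''$ we have $\rho_{E'}\ge\rho_{E''}$ on $E'$. Hence $\|\rho_{E'}-\rho_{E''}\|=2\rho_{E''}(E''\setminus E')$. Measures of bounded energy give uniformly small mass to short intervals, so $\rho_n\to\rho_E$ in variation. Continuity of capacity along monotone sequences gives $\Gamma_n(\eta_*)\to\Gamma_E(\eta_*)$. With Scheffé's lemma on $(\alpha,\eta_*)$, we conclude that $1_{S_n}|f_{n,+}|$ converges in $L^1$.

Thus the right sides of (A.1) converge in $L^1$. It follows that $\mathcal M\rho_n$ and $1_{J\setminus E_n}\Gamma_n'$ are uniformly integrable. Integrating (A.2) against $dy/y$ gives, for large $L$,
$$\int_{\rho_n'>L}\rho_n'\log\frac{\rho_n'}L\le C\int_{\mathcal M\rho_n>cL}\mathcal M\rho_n.$$
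The right side tends to $0$ as $L\to\infty$, uniformly in $n$. This proves (b).

(c) Let $m$ be the harmonic measure of $\overline{\mathbb C}\setminus E$ at $p$, and let $\Gamma(\cdot,p)\ge G_E(\cdot,p)$ be the Green function of that domain. On $\mathbb R\setminus E$ we have $\partial_s\Gamma(s,p)=f(s)-(s-p)^{-1}$. As above, $\operatorname{Re}f_+=(s-p)^{-1}$ a.e. on $E$. Moreover, $f>0$ beyond $\alpha$, and
$$\int_\alpha^{\eta_*}f=\Gamma(\eta_*,p)+\log\frac{\eta_*-p}{p-\alpha}.$$
Hence $\|f_+\|_{L^1(S)}\le C\log\frac C{p-\alpha}$. By (A.1), the total variation of $\Gamma(\cdot,p)$ over the gaps obeys the same bound. ∎

**Lemma A.2.** *Let $\omega_n$ be the harmonic measure of $\Omega_n$ at $\lambda\in\Omega$.*

*(a) We have $\omega_n\to\omega$ in variation, uniformly for $\lambda$ away from $\alpha$. Also $\omega_n\le C\rho_n$ on $E_n$, locally uniformly in $\lambda\in\Omega$.*

*(b) If $\sup_n\int_{E_n}e^{\delta f_n}ds<\infty$ for some $\delta>0$, then $f_n$ is tame.*

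*(c) If $f_n$ is tame and $f_n\to f$ in measure on $E$, then $\limsup\int_{E_n}f_n\,d\omega_n\le\int_Ef\,d\omega$.*

*(d) If $|f_n|$ is tame and $f_n\rightharpoonup f$ in $L^2([\eta_-,\eta_+])$, then $\int_{E_n}f_n\,d\omega_n\to\int_Ef\,d\omega$.*

*Proof.* (a) Let $I_n$ be the interval between $\alpha$ and $\alpha_n$. By domain monotonicity, $\|\omega_n-\omega\|$ is at most twice the harmonic measure of $I_n$ in $\mathbb H\setminus I_n$, which tends to $0$. The second claim follows from domain monotonicity and Harnack's inequality.

(b) Young's inequality gives
$$\tfrac\delta2f_n^+\rho_n'\le e^{\delta f_n^+/2}+\rho_n'\log^+\rho_n'.$$
The first term is bounded in $L^2$, and the second is uniformly integrable by Lemma A.1(b).

(c) The functions $f_n\omega_n'$, extended by zero, converge in measure and have uniformly integrable positive parts. Apply Fatou's lemma.

(d) For fixed $L$, the functions $\min(\omega_n',L)$ converge strongly in $L^2$. The remainder is supported on a set of measure at most $1/L$, so its contribution is uniformly small by tameness. ∎
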